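\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Cc}{\mathcal{C}}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Qu}[Thm]{Question}
\newtheorem{step}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exam}[lemma]{Example}

\title{The Atoms of Multicorns and of Rational Julia Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{atoms} of a planar compactum $K$ are the elements of its finest monotone decomposition with a Peano quotient. The function $\lambda_K$ counts how often one must pass to atoms of atoms before reaching a point. Luo, Yang and Yao asked whether this function is bounded on a multicorn. We determine, in every degree, all the atoms of the multicorn that contain no infinitely renormalizable parameter. They are single points and the components of the sets along which decorations accumulate on parabolic arcs. Thus, outside the infinitely renormalizable parameters, $\lambda\le1$, and the multicorn is locally connected off those sets. This reduces the question to combinatorial rigidity, which we do not prove. We also show that, for every rational map, almost every point of the Julia set is an atom unless the Peano model is a point, an arc or a Cantor set.
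\end{abstract}

\section{Introduction and the Main Theorems}

A compactum is a \emph{Peano space} if its components are locally connected and only finitely many of them exceed any given positive diameter. By \cite{LLY}, every compactum $K\subset\hat\C$ has a finest upper semicontinuous decomposition into continua whose quotient is a Peano space. Its elements are the \emph{atoms} of $K$, and the quotient is the \emph{Peano model}.

Following \cite{LYY}, start with $K$ and pass repeatedly to the atom that contains $x$. If $\{x\}$ is first reached after $m+1$ steps, put $\lambda_K(x)=m$; if it is never reached, put $\lambda_K(x)=\infty$. Let $\lambda(K)=\sup\lambda_K$. Thus $\lambda_K=1$ on an atom that is an arc. If $\{x\}$ is an atom, then $K$ is locally connected at $x$: small connected neighborhoods in the model pull back to small connected neighborhoods of $x$.

Fix $d\ge2$. The \emph{multicorn} $\M$ is the connectedness locus of the family $f_c(z)=\bar z^d+c$. It is connected \cite{Nak} but not locally connected \cite{HS}. As a substitute for the conjecture that the Mandelbrot set is locally connected, Luo, Yang and Yao \cite{LYY} ask whether $\lambda(\M)$ is finite.

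The known failures of local connectivity occur on \emph{parabolic arcs}, the arcs that bound hyperbolic components of odd period. If $\Cc\subset\partial H$ is such an arc, its \emph{decorated part} is
\[
E(\Cc)=\Cc\cap\partial\M\cap\overline{\M\setminus\overline H}.
\]
The \emph{rational lamination} of $c\in\M$ is the relation on $\mathbb Q/\mathbb Z$ that records which rays of $f_c$ land together. We call $c$ \emph{infinitely renormalizable} if all its cycles are repelling and the polynomial $P_c=f_c\circ f_c$ is not finitely renormalizable in the sense of \cite{KvS}.

\begin{Thm}[\bf Atoms of a multicorn]\label{A}
For every parabolic arc $\Cc$, each component of $E(\Cc)$ is an atom of $\M$. Every other atom is a single point or consists of infinitely renormalizable parameters with one and the same rational lamination.
\end{Thm}

This yields an antiholomorphic counterpart of Yoccoz's theorem on the Mandelbrot set \cite{Hub}.

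\begin{Thm}\label{B}
Suppose that $c\in\M$ is not infinitely renormalizable. Then $\lambda_\M(c)\le1$. If moreover $c$ lies in no set $E(\Cc)$, then $\lambda_\M(c)=0$ and $\M$ is locally connected at $c$. On the other hand, $\M$ is locally connected at only finitely many points of each $E(\Cc)$.
\end{Thm}

In particular, $\lambda(\M)=1$ if distinct infinitely renormalizable parameters have distinct rational laminations. We do not prove that rigidity statement, so our answer to the question of \cite{LYY} is partial.

The closest earlier work is by Lee, Lyubich, Makarov and Mukherjee \cite{LLMM}. For a limb of the tricorn ($d=2$) they describe a locally connected model, obtained by collapsing combinatorial classes and the non-bifurcating parts of parabolic arcs. Our auxiliary decomposition follows their idea, and the upper bound for atoms in Theorem \ref{quotient} should be read as a proof of that picture in all degrees. The identification of the \emph{finest} model along the arcs is, as far as we know, new. Example \ref{finer} shows that it collapses less. We also use the separation lines of Schleicher \cite{Sch}, a count of periodic points in the manner of Goldberg and Milnor \cite{GM}, and the passage from impressions to locally connected models in \cite{BCO}.

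Our second topic is the dynamical plane. It is observed in \cite{LYY} that the one-point atoms of a rational Julia set have measure $0$ or $1$ for each ergodic measure. For the measure of maximal entropy, the value $0$ forces the model to be very special.

\begin{Thm}\label{Cthm}
Let $R$ be a rational map of degree at least two, with Julia set $J$ and measure of maximal entropy $\mu$. Then either $\mu$-almost every point of $J$ is an atom, or the Peano model of $J$ is a point, an arc or a Cantor set.
\end{Thm}

In the first case $J$ is locally connected almost everywhere, and the projection onto the model is an isomorphism of measure preserving systems. Two problems remain.

\begin{Qu}
Is an infinitely renormalizable parameter of $\M$ determined by its rational lamination? Can a rational Julia set other than an arc have an arc as its Peano model?
\end{Qu}

Section \ref{strategy} collects known facts and reduces Theorems \ref{A} and \ref{B} to four statements. These are proved in Sections \ref{s1} to \ref{s4}. Section \ref{julia} proves Theorem \ref{Cthm}, and Section \ref{examples} gives examples.

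\section{The Strategy to Prove Theorem A}\label{strategy}

Multipliers always refer to the first holomorphic return map. The map $f_c$ sends the dynamical ray of angle $t$ to that of angle $-dt$.

There are three kinds of parameters in $\M$: those with a non-repelling cycle, the \emph{Misiurewicz} parameters, for which $0$ is strictly preperiodic, and the remaining ones. For the last kind all cycles are repelling and the orbit of $0$ is infinite. We call such parameters \emph{aperiodic}. A \emph{combinatorial class} is a maximal set of aperiodic parameters with the same rational lamination. For odd $k$, let $\Gamma_k$ be the set of parameters with an indifferent cycle of period $k$.

We use the following known results.

\begin{itemize}
\item[(F1)] The B\"ottcher coordinate of the critical value defines a homeomorphism $\Phi:\C\setminus\M\to\{|w|>1\}$ \cite{Nak,MNS}. It defines parameter rays and the external angle of a parameter outside $\M$.

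\item[(F2)] Each $f_c$ has at most one non-repelling cycle. If this cycle is indifferent of period $k$, then $c$ is on the boundary of a hyperbolic component of period $k$. If $k$ is even and the multiplier is a primitive $q$-th root of unity, then $c$ is also on the boundary of a component of period $kq$ \cite[Theorems 1.1 and 2.1]{MNS}.

\item[(F3)] For odd $k$, the set $\Gamma_k$ is the union of the boundaries of the finitely many components of period $k$. Each boundary is a Jordan curve made of $d+1$ cusps and $d+1$ open parabolic arcs. Distinct arcs are disjoint, and each borders only one component of period $k$. The parabolic points are double fixed points of $f_c^{2k}$ on an arc and triple ones at a cusp. The angles of the rays landing on the parabolic cycle are constant along an arc and form a single cycle. On a \emph{co-root arc} one ray, of period $k$, lands at each parabolic point. On a \emph{root arc} two rays, of period $2k$, land there. See \cite[Theorem 1.2 and \S\S3--5]{MNS}.

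\item[(F4)] For even $k$ and $|\rho|=1$, only finitely many $f_c$ have a cycle of period $k$ and multiplier $\rho$. There are countably many Misiurewicz parameters.

\item[(F5)] For $c\in\M$, every rational ray lands. Each point that is eventually mapped to a repelling or parabolic cycle receives a finite, non-zero number of rays. The rays at a periodic point are periodic, with a common period under $P_c$ \cite[\S18]{Mil}. A parabolic point of even period with $q$ petals receives at most $q+1$ rays \cite{Muk}.

\item[(F6)] For a parameter on a root arc, let $t,t'$ be the angles at the parabolic point attached to the Fatou component of the critical value. Let $(t,t')$ be the interval of angles on the side of that component. There are pairs of rays, each landing at a common repelling preperiodic point, whose angles converge to $t$ and $t'$ from outside $[t,t']$ \cite{HS}. If $c\notin\M$ has its external angle in $(t,t')$, then the rays $t,t'$ of $f_c$ land together \cite{Muk}.

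\item[(F7)] For aperiodic $c$, any two distinct periodic or preperiodic points are separated by two rational rays landing at a third point \cite[Theorem 3]{Kiwi}. By repeating this, one finds infinitely many such third points.

\item[(F8)] A combinatorial class that contains a finitely renormalizable parameter $c$ is finite. Indeed, by \cite[Theorems 1.1 and 1.2]{KvS} the polynomials $P_{c'}$ of the class are quasiconformally conjugate to $P_c$, whose Julia set carries no invariant line field. So they are affinely conjugate to $P_c$.
\end{itemize}

Fact (F4) is proved in \cite[\S2]{MNS} for roots of unity, and the argument there works in general. The maps $P_c$ belong to the family $(z^d+a)^d+b$, which has two critical values. An even cycle of $f_c$ gives two cycles of $P_c$, with multipliers $\rho$ and $\bar\rho$. Distinct indifferent cycles of a polynomial require bounded critical orbits in distinct grand orbits \cite{BCLOS}. Hence the pairs $(a,b)$ with two such cycles form a constructible subset of the compact connectedness locus, and such a set is finite. The same holds when both critical orbits are finite with prescribed periods and preperiods.

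We also note that \emph{every parameter near a cusp has a non-repelling cycle}. Suppose that the triple fixed point of $f_c^{2k}$ splits into three simple ones. One of them is fixed by $f_c^k$, so its multiplier $\rho$ is real and close to $1$. If $\rho>1$, its index $1/(1-\rho)$ is very negative. The sum of the three indices stays bounded, so another index has real part greater than $1/2$, and that point is attracting. In particular, the cusps are interior to $\M$.

Call a rational angle $t$ \emph{stable} at $c\in\C$ if the ray $t$ runs into no iterated preimage of $0$ and lands at a point whose orbit avoids $0$ and ends in a repelling cycle. Stability is an open condition. Stable rays move continuously together with their landing points, and whether two of them land together is locally constant \cite{GM,MNS}. Let $B_t$ be the closed set where $t$ is not stable. It has the following description.

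\begin{itemize}
\item[(F9)] The set $B_t\setminus\M$ is the union of the finitely many parameter rays of angles $(-d)^jt$, $j\ge1$. Each point of $B_t\cap\M$ is Misiurewicz or parabolic, and it is parabolic if $t$ is periodic. In the parabolic case the ray is eventually mapped to one landing on the parabolic cycle. So $B_t$ meets only finitely many $\Gamma_k$ and, by (F4), contains only finitely many parabolic parameters of even period.
\end{itemize}

The first step is the following.

\begin{step}\label{compact}
Every combinatorial class is compact.
\end{step}

Call a sequence of continua $X_n\subset\C$ \emph{evasive} if two conditions hold. First, no $X_n$ contains a Misiurewicz parameter or a parameter with a non-repelling cycle of even period. Second, each rational parameter ray and each $\Gamma_k$ meets only finitely many $X_n$. By (F9), each $B_t$ then meets only finitely many $X_n$. A continuum $X\subset\partial\M$ is \emph{thin} if it is the Hausdorff limit of an evasive sequence.

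\begin{step}\label{thin}
A thin continuum is a point, or lies in some $\Gamma_k$, or lies in a combinatorial class.
\end{step}

Let $\Dc$ be the decomposition of $\M$ into the components of the sets $\Gamma_k\cap\partial\M$, the components of the sets $S\cap\partial\M$ for combinatorial classes $S$, and the remaining points. Define the one-sided impressions
\[
I^\pm(\theta)=\bigcap_n\overline{Q_n^\pm(\theta)},\qquad
Q_n^\pm(\theta)=\Phi^{-1}\left\{re^{2\pi i(\theta\pm s)}:\ 1<r<1+\tfrac1n,\ 0<s<\tfrac1n\right\}.
\]

\begin{step}\label{quotient}
The decomposition $\Dc$ is upper semicontinuous, and its quotient is a Peano continuum. Each one-sided impression lies in an element of $\Dc$.
\end{step}

The last step bounds the atoms from below.

\begin{step}\label{arcs}
For every parabolic arc $\Cc$, the multicorn is locally connected at only finitely many points of $E(\Cc)$.
\end{step}

We will use Sierpi\'nski's theorem twice: a continuum has no partition into countably many, and at least two, non-empty closed sets \cite{Kur}.

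\begin{proof}[\bf Proof for Theorems A and B]
By Theorem \ref{quotient}, every atom lies in an element of $\Dc$. A non-degenerate atom in a combinatorial class consists of infinitely renormalizable parameters, by (F8). Any other non-degenerate atom lies in some $\Gamma_k\cap\partial\M$. It contains no cusp, so it is a sub-arc of a parabolic arc $\Cc\subset\partial H$.

Near a point of $\Cc\setminus E(\Cc)$, the set $\M$ coincides with $\C$ or with the closed Jordan domain $\overline H$. Such a point is not in the closure of the set where local connectivity fails. By a theorem of Moore \cite[\S49, VI, Theorem 3]{Kur}, collapsing the components of that closure gives a Peano continuum. So the points of $\Cc\setminus E(\Cc)$ are atoms.

Consequently each component of $E(\Cc)$ is a union of atoms. At most countably many of them are arcs. By Theorem \ref{arcs}, finitely many are points. By Sierpi\'nski's theorem there is only one. This proves Theorem \ref{A}, and Theorem \ref{B} follows from it and Theorem \ref{arcs}.
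\end{proof}

\section{Combinatorial classes are compact}\label{s1}

\begin{proof}[\bf Proof for Theorem \ref{compact}]
Let $c_j\to c$, where the $c_j$ are aperiodic with the same rational lamination $\sim$. It suffices to show that $c$ is aperiodic, because all rational angles are then stable at $c$.

Call a rational angle \emph{good} if its ray for $f_c$ lands at a point that is eventually mapped to a repelling cycle, and \emph{bad} otherwise. For a good angle, the landing points for $c_j$ converge to the landing point for $c$. This is stability when the angle is periodic, and it follows in general by pulling back. Thus:
\begin{itemize}
\item[(i)] if $s\sim s'$ are good, then their rays land together for $c$;
\item[(ii)] if $s,s'$ are good and periodic and their rays land together for $c$, then $s\sim s'$.
\end{itemize}

\emph{Suppose that $f_c$ has a non-repelling cycle.} Let $n$ be an even multiple of its period and, if it is parabolic, of the period of its rays. Let $m\ge1$ be the total multiplicity of its points as fixed points of $f_c^n$.

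The polynomial $f_{c_1}^n$ has $d^n$ distinct fixed points. They give $d^n$ classes of $\sim$, each made of periodic angles and invariant under multiplication by $d^n$. By (i), each such class that contains a good angle determines a repelling fixed point of $f_c^n$. By (ii), distinct classes determine distinct points. So at least $m$ of the classes consist of bad angles.

The bad periodic angles are those landing on a parabolic cycle. Hence the cycle is parabolic. Being a limit of aperiodic parameters, $c$ is not a cusp. By (F3) and (F5) there are at most $m$ bad periodic angles, so each is alone in its class. The same then holds for every bad angle, since $f_{c_1}$ is locally injective along preperiodic orbits.

Let $U$ be a periodic component of the parabolic basin of $f_c$. Its boundary is a Jordan curve, which the return map covers at least twice. Choose two distinct repelling periodic points on $\partial U$, with angles $a$ and $b$. Then $a\not\sim b$ by (i). By (F7) there are angles $s\sim s'$ that separate $a$ from $b$ and are related to neither.

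These angles are good, so their rays land together for $c$. The resulting curve separates the rays $a$ and $b$ and misses $U$. It must therefore pass through the landing point of $a$ or of $b$. Then $s$ is periodic, and (ii) gives $s\sim a$ or $s\sim b$. This is a contradiction.

\emph{Suppose that $c$ is Misiurewicz.} Now all rational angles are good. Choose $a\ne b$ with $da=db$ whose rays land at $0$. Then $a\not\sim b$, because $0$ is not preperiodic for $f_{c_1}$. By (F7), infinitely many classes of $\sim$ contain a pair separating $a$ from $b$. By (i), each pair lands together for $c$. Since rays do not cross, it lands at $0$. This contradicts (F5).
\end{proof}

\section{The structure of thin continua}\label{s2}

The multiplier of an even cycle is only real-analytic in $c$, so we first describe its indifferent locus. Fix an even $p$, and let $N_p$ be the set of parameters with an indifferent cycle of period $p$. It is semi-algebraic, and it has empty interior by (F2). So $N_p$ is an analytic arc near all but finitely many of its points.

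Let $x$ be such a point, with multiplier different from $1$. On a small disk $V$ about $x$, a point of the cycle continues to a periodic point $z(c)$ with multiplier $\rho(c)\ne1$, and all other cycles of period $p$ are repelling. We may assume that
\[
\gamma=N_p\cap V=\{c\in V:|\rho(c)|=1\}
\]
is a crosscut of $V$. By (F2), we have $|\rho|<1$ on a component $V^-$ of $V\setminus\gamma$. By (F4), $\rho$ is constant on no sub-arc of $\gamma$. So parabolic parameters are dense in $\gamma$.

\begin{lemma}\label{landing}
Every parabolic parameter $a\in\gamma$ is the landing point of a periodic parameter ray.
\end{lemma}

\begin{proof}
By (F2), $a$ is a limit of parameters with an attracting cycle of some fixed period $pq>p$. These form a semi-algebraic set, so a path of them in $V$ ends at $a$. Along this path $z(c)$ is repelling. Choose a periodic angle $t$ whose ray lands at $z(c)$ for one parameter on the path.

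The property that the ray $t$ lands at $z(c)$ is locally constant on $V\setminus B_t$. Both the path and $V^-$ avoid $B_t$. So the property holds along the whole path and fails on $V^-$. Therefore $B_t$ meets every punctured disk about $a$.

By (F9), $B_t\cap\M$ has no point near $a$ other than $a$ itself. Hence one of the finitely many rays in $B_t$ accumulates at $a$. Its accumulation set is a connected subset of $B_t\cap\M$, so it equals $\{a\}$.
\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{thin}]
Let $X\subset\partial\M$ be the limit of an evasive sequence $X_n$.

We claim that $X\cap N_p$ is countable. Otherwise we may choose $x\in X$ as above so that $\gamma$ contains another point $x'\in X$. Take parabolic parameters $a,b\in\gamma$ such that the sub-arc between them contains $x$ but not $x'$. Join $a$ to $b$ by a crosscut of $V^-$, and add the two rays given by Lemma \ref{landing}. With $\infty$, this is a Jordan curve separating $x$ from $x'$. It misses $X_n$ for large $n$. This is impossible, since $X_n$ is connected and approaches both points.

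Next, the aperiodic parameters in $X$ belong to one combinatorial class $S$. Suppose instead that two rational rays $s,t$ land together for one of them and apart for another. The complement of $B_s\cup B_t$ is the disjoint union of two open sets, on which these rays land together and apart respectively. For large $n$, the continuum $X_n$ lies in this union and meets both sets, which is absurd.

Thus $X$ is the disjoint union of $X\cap S$, the sets $X\cap\Gamma_k$, and countably many points. All these sets are closed, by Theorem \ref{compact} and (F3). By Sierpi\'nski's theorem, only one is non-empty.
\end{proof}

\section{A Peano quotient of the multicorn}\label{s3}

\begin{proof}[\bf Proof for Theorem \ref{quotient}]
Let $X$ be the Hausdorff limit of non-degenerate elements $X_n$ of $\Dc$. If infinitely many $X_n$ lie in one $\Gamma_k$, then so does $X$. Otherwise the sequence is evasive and Theorem \ref{thin} applies. In both cases the continuum $X\subset\partial\M$ lies in one element. So $\Dc$ is upper semicontinuous. Let $\pi$ be the projection onto the quotient.

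Each $I^\pm(\theta)$ is a continuum in $\partial\M$. Choose continua $X_n\subset Q_n^\pm(\theta)$ that are $1/n$-dense in $Q_n^\pm(\theta)$. They form an evasive sequence converging to $I^\pm(\theta)$. By Theorem \ref{thin}, each one-sided impression lies in an element of $\Dc$.

Both $I^+(\theta)$ and $I^-(\theta)$ contain the accumulation set of the parameter ray $\theta$. So $\pi$ sends their union $I(\theta)$ to one point. The sets $I(\theta)$ cover $\partial\M$ and depend upper semicontinuously on $\theta$. Hence $\theta\mapsto\pi(I(\theta))$ maps the circle continuously onto $\pi(\partial\M)$, which is therefore locally connected.

It remains to pass from $\partial\M$ to $\M$. On the interior of $\M$, the map $\pi$ is a homeomorphism onto an open set. Let $e\in\pi(\partial\M)$, and let $U$ be an open neighborhood of $e$ in $\pi(\M)$. Choose a continuum $L\subset U$ that is a neighborhood of $e$ in $\pi(\partial\M)$. If $z\in\M$ is close enough to $\pi^{-1}(e)$, then the segment from $z$ to a nearest point of $\partial\M$ lies in $\pi^{-1}(U)$ and ends in $\pi^{-1}(L)$. Since $\pi$ is a closed map, the component of $U$ containing $e$ is a neighborhood of $e$. So $\pi(\M)$ is locally connected.
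\end{proof}

\section{Local connectivity fails along decorated sub-arcs}\label{s4}

This section proves Theorem \ref{arcs}. Let $\Cc\subset\partial H$ have period $k$, and let $\Theta$ be the cycle of angles in (F3).

Let $A$ be the open set of parameters with an attracting cycle of period $2k$. The sets $H$, $\Cc$ and $A$ are semi-algebraic and pairwise disjoint. Triangulating them, we see that all but finitely many points of $\Cc\cap\overline A$ have $H$ on one side and $A$ on the other. Such points are interior to $\M$. So $E(\Cc)\cap\overline A$ is finite, and we fix $x\in E(\Cc)\setminus\overline A$.

\begin{lemma}\label{split}
If $Y\subset\M$ is a sufficiently small continuum containing $x$, then for every $c\in Y\setminus\overline H$ the rays with angles in $\Theta$ land on a repelling cycle of period $2k$.
\end{lemma}

\begin{proof}
Take a small closed disk $\Delta$ about a parabolic point of $f_x$. There is a neighborhood $V$ of $x$ with the following properties.
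\begin{itemize}
\item[(a)] For $c\in V$, the map $f_c^{2k}$ has two fixed points in $\Delta$, counted with multiplicity, and none on $\partial\Delta$. They coincide if $c\in\Cc$. Also $f_c^j(\Delta)\cap\Delta=\emptyset$ for $0<j<k$.
\item[(b)] $V$ misses $\overline A$ and the closures of the components of period $k$ other than $H$. Also $V\cap\partial H\subset\Cc$.
\item[(c)] For $c\in V$, every ray whose angle is fixed by multiplication by $d^{2k}$ and is not in $\Theta$ lands outside $\Delta$.
\end{itemize}
Property (c) holds because these finitely many angles are stable at $x$. By (a), (b) and (F2), for $c\in V\setminus\overline H$ the two fixed points are repelling, hence distinct.

Suppose $Y\subset V$, and let $Z$ be a component of $Y\setminus\overline H$. Assign to $c\in Z$ the unordered pair of periods, under $P_c$, of the rays landing at the two fixed points. By (F5) and stability, this pair is locally constant. So it is constant on $Z$.

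By boundary bumping, some sequence $c_j\in Z$ converges to a point $y\in\Cc\cap V$. Along a subsequence, two fixed angles $s_1,s_2$ land at the two points. If $s_i\notin\Theta$, then $s_i$ is stable at $y$, and its ray lands at a repelling fixed point of $f_y^{2k}$ in $\Delta$. There is no such point, so $s_1,s_2\in\Theta$. Hence both periods equal $k$ throughout $Z$.

By (c), for every $c\in Z$ both points receive rays from $\Theta$. Since $\Theta$ is a single cycle, the two points lie on one cycle of $f_c$. By (a), its period is $2k$.
\end{proof}

\begin{proof}[\bf Proof for Theorem \ref{arcs}]
Suppose that $\M$ is locally connected at $x$. Then $x$ has arbitrarily small neighborhoods $Y$ in $\M$ that are continua. Since $x\in E(\Cc)$, each small half-disk at $x$ outside $\overline H$ meets both $\M$ and its complement. So every such $Y$ contains a point of $\partial\M\setminus\overline H$.

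On a co-root arc the angles in $\Theta$ have period $k$, which contradicts Lemma \ref{split}. So $\Cc$ is a root arc. Let $t,t'$ be as in (F6). By Lemma \ref{split}, the rays $t$ and $t'=(-d)^kt$ land at distinct repelling points for the parameters just found. By stability, there are parameters $c_j\notin\M$ with $c_j\to x$ for which these rays land apart.

By (F6) and (F9), the external angles of the $c_j$ lie outside $[t,t']$. On the other hand, each of the approximating ray pairs in (F6) is stable at $x$, and the ray through the critical value cannot cross it. So these external angles accumulate only in $[t,t']$. It follows that
\[
x\in I^-(t)\cup I^+(t').
\]
Let $I$ be one of these two impressions that contains $x$. By Theorem \ref{quotient}, it is a point or a sub-arc of $\Cc$. We show that $x$ is not an interior point of $I$, which leaves at most four possibilities for $x$.

Use the Sch\"onflies theorem to make $I$ a real interval and $\overline H$, near $I$, the lower half-plane. If $x$ is interior to $I$, choose $Y$ as above, with diameter smaller than the distance from $x$ to the ends of $I$. This continuum reaches some height $\delta>0$, so it cuts across the strip $0<\operatorname{Im}c<\delta$. For large $n$, the connected set $Q_n^\pm$ defining $I$ lies in that strip, misses $Y$, and approaches both ends of $I$. This is impossible.
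\end{proof}

\section{What can be said about rational Julia sets?}\label{julia}

This section proves Theorem \ref{Cthm}. Let $D=\deg R$. The measure $\mu$ is mixing and has support $J$, and each inverse branch of $R^n$ multiplies it by $D^{-n}$ \cite{FLM,Lyu}. By \cite{LYY}, $R$ maps atoms onto atoms, and each component of the preimage of an atom is an atom.

An atom of positive measure is periodic, by recurrence. By mixing it has full measure, so it equals $J$. The same applies to a component of $J$. We assume from now on that the model is not a point, so that all atoms are null.

Choose $m$ with $(2D-2)\sum_{n\ge m}D^{-n}\le\frac12$, and let $Z$ be the set of critical values of $R^m$. The next proof uses the count of inverse branches from \cite{FLM,Lyu}.

\begin{lemma}\label{branches}
Either almost every point of $J$ is an atom, or almost every point lies in an atom that misses $Z$ and separates two of its points.
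\end{lemma}

\begin{proof}
Suppose that the second alternative fails. An atom that neither meets nor separates $Z$ misses some arc containing $Z$. The atoms missing a given arc form an open subset of $J$. So there are an arc $\alpha\supset Z$ and a closed disk $L\subset\Omega=\hat\C\setminus\alpha$ such that the union $Y$ of the atoms contained in the interior of $L$ has positive measure.

All inverse branches of $R^m$ are defined on $\Omega$. The branches of $R^n$ on $\Omega$ have disjoint images, and at most $2D-2$ of these images contain a critical value of $R$. Each of the others yields $D$ branches of $R^{n+1}$. Hence there are always at least $D^n/2$ branches.

At least $D^n/4$ branches $g$ have an image of normalized area at most $4D^{-n}$. The annulus $g(\Omega\setminus L)$ has fixed modulus, so for these branches $\operatorname{diam}g(L)\to0$ uniformly. Each $g(Y)$ is a union of atoms and has measure $D^{-n}\mu(Y)$. Thus, for every $\varepsilon>0$, the atoms of diameter at most $\varepsilon$ have total measure at least $\mu(Y)/4$. So the one-point atoms have positive measure. They form a forward invariant set, which has full measure by ergodicity.
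\end{proof}

Assume the second alternative. Call an atom \emph{essential} if it, and every atom in its backward orbit, misses and separates $Z$. Images of null sets are null. So the essential atoms have full measure, and their union is dense in $J$.

\begin{lemma}\label{three}
Among any three essential atoms, one separates the other two.
\end{lemma}

\begin{proof}
Otherwise there is a triply connected domain $W$ between the three atoms, with boundary in their union. Let $W_i$ be the components of $R^{-n}(W)$, and let $k_i$ be their connectivities. The Riemann--Hurwitz formula gives $k_i\ge3$ and $\sum_i(k_i-2)\ge D^n$.

Let $F$ be a complementary component of $W_i$. Its boundary is connected, so it lies in one essential atom $A'$. Then $F$ contains $A'$ and all complementary components of $A'$ but one. Hence $F$ meets $Z$.

Form the tree whose vertices are the $W_i$ and the components of $\hat\C\setminus\bigcup_iW_i$, joined by adjacency. It has at least $2+\sum_i(k_i-2)$ leaves. These are disjoint sets $F$ as above, so $\#Z\ge D^n$ for every $n$. This is absurd.
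\end{proof}

\begin{proof}[\bf Proof for Theorem C]
By Lemma \ref{three}, separation is the betweenness relation of a linear order on the essential atoms. For such an atom $A$, let $A^-$ and $A^+$ be its complementary components that contain the smaller and the larger ones, or the empty set if there are none. By density, $J\subset A^-\cup A\cup A^+$. Put
\[
\varphi(x)=\mu\Big(\bigcup\{A\text{ essential}:x\in A^+\}\Big),\qquad x\in J.
\]
Since atoms are null, $\varphi$ is constant on atoms, and it is continuous by dominated convergence. If $A_1<A_2$ have the same value of $\varphi$, then the open set $A_1^+\cap A_2^-$ is null and so misses $J$. Thus a fiber of $\varphi$ contains at most two essential atoms, and it is null.

Let $B$ be any atom, with $\varphi(B)=s$. A point of $B$ is approached by essential atoms $A_n$ for which $\varphi(A_n)$ tends to $s$ strictly monotonically. Suppose it increases. Then
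\[
U=\bigcup_nA_n^-=\bigcup\{A^-:\varphi(A)<s\}
\]
is a proper non-empty open subset of $\hat\C$ that depends only on $s$. Every point of $\partial U$ is a limit of points of $A_n$. Upper semicontinuity gives $\partial U\subset B$. So at most one atom over $s$ is approached from below. Likewise, at most one is approached from above.

Suppose that $J$ is connected. If these were two distinct atoms $B^-$ and $B^+$, then $\{\varphi<s\}\cup B^-$ and $\{\varphi>s\}\cup B^+$ would be disjoint closed sets covering $J$. Hence $\varphi$ is injective on the model, which is an arc.

Suppose that $J$ is disconnected. Each component is null, so it lies on one side of almost every essential atom. Thus $\varphi$ is constant on it. It contains at most two atoms and, being connected, exactly one. So the model is totally disconnected. It has no isolated point, because atoms are null and $\mu$ has full support. It is therefore a Cantor set.
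\end{proof}

\section{Examples Related to Theorems A and C}\label{examples}

\begin{exam}\label{finer}
Hubbard and Schleicher \cite[\S7]{HS} show that decorations accumulate on sub-arcs of parabolic arcs. By Theorem \ref{A}, these lie in non-degenerate atoms. In contrast, the arcs of period one contain undecorated sub-arcs of $\partial\M$ \cite[Theorem 1.2]{IM}. The decomposition $\Dc$ collapses such a sub-arc, although each of its interior points is an atom. So the Peano model is strictly finer than the model obtained by collapsing the non-bifurcating parts of the arcs.
\end{exam}

\begin{exam}
Two of the exceptions in Theorem \ref{Cthm} are needed. The Julia set of a quadratic polynomial with a Cremer fixed point is a single atom \cite{BCO}. For small $a\ne0$, the Julia set of $z^2+a/z^3$ is a Cantor set of circles; see \cite[Example 4.4]{LYY2}. Each circle is an atom, and the model is a Cantor set. The third exception is related to Curry's study of irreducible Julia sets \cite{Curry}. We do not know whether it is needed.
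\end{exam}

\end{document}
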